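# A short proof of the spectral gap for mixed $p$-spin models at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari, Brennecke, Xu and Yau's theorem states that the inverse spectral gap of the mixed $p$-spin model is at most $1+\epsilon$, with exponentially high probability, when $\sum_p\sqrt{p^3\log p}\,\beta_p$ is small. We give a short, self-contained proof. It consists of one identity on a two-dimensional face of the cube, one Taylor expansion and one union bound. It gives explicit constants and needs only that $\sum_p p^3\beta_p^2$ is small. The new point is to measure the Hessian of the Hamiltonian in a norm adapted to the generator. We also show that its ordinary operator norm, on which the earlier proofs rely, need not be small under the hypothesis of the theorem.

## 1. Introduction

For $\sigma\in\Sigma_N=\{-1,1\}^N$, let $\sigma^i$ be $\sigma$ with the $i$-th spin flipped, and set
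$$\partial_if(\sigma)=\tfrac12\big(f(\sigma)-f(\sigma^i)\big).$$
Thus $\partial_i$ keeps the multilinear monomials that contain $\sigma_i$ and deletes the others. Given $H:\Sigma_N\to\mathbb R$, write $\langle\cdot\rangle$ for expectation under the Gibbs measure $\mu\propto e^H$. Define
$$D(f)=\sum_{i=1}^N\Big\langle\frac{(\partial_if)^2}{\cosh^2(\partial_iH)}\Big\rangle,\qquad a_H=\sup_{f\ \text{nonconstant}}\frac{\langle f^2\rangle-\langle f\rangle^2}{D(f)}.$$
These are the Dirichlet form and inverse spectral gap of [1], since the cavity field there is $B_i=\sigma_i\partial_iH$ and $\cosh$ is even.

The mixed $p$-spin Hamiltonian is
$$H_N(\sigma)=\sum_{p=2}^N\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\ \text{distinct}}g_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}+\sum_{i=1}^N\eta_i\sigma_i .$$
Here the $g_{i_1\dots i_p}$ are independent standard Gaussians, $\beta_p\ge0$, and $\eta\in\mathbb R^N$. There are no terms with $p>N$, because the indices are distinct.

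**Theorem 1.** *Suppose that $\gamma:=\big(\sum_{p\ge2}p^3\beta_p^2\big)^{1/2}\le\frac1{100}$. Then for every $N$, with probability at least $1-e^{-2N}$,*
$$a_{H_N}\le1+200\gamma\qquad\text{simultaneously for all }\eta\in\mathbb R^N.$$

Let $\beta=\sum_{p\ge2}\sqrt{p^3\log p}\,\beta_p$. Then $\gamma\le\sum_pp^{3/2}\beta_p\le\beta/\sqrt{\log2}\le\frac54\beta$. So Theorem 1 contains the main theorem of [1]:

**Corollary ([1, Theorem 1.1]).** *If $\epsilon>0$ and $\beta\le\min(\epsilon,1)/250$, then $\mathbb P(a_{H_N}>1+\epsilon)\le e^{-2N}$ for all $N$.*

### Previous work

Adhikari, Brennecke, Xu and Yau [1] argue by induction on the number of spins, over all subsystems obtained by freezing or deleting spins. The induction needs exponential moment bounds for the cavity fields, a continuity estimate for the gap, and a second, sharper recursion.

The simplest earlier route to the mixed $p$-spin bound that I know is due to Anari, Jain, Koehler, Pham and Vuong [2]. They prove that $a_H\le1+O(\delta)$ whenever the Hessian of the multilinear extension of $H$ has operator norm at most a small $\delta$ on $\Sigma_N$. They keep the recursion of [1] and obtain the continuity estimate from spectral independence, Oppenheim's trickle-down theorem and a local-to-global theorem. They also prove entropy inequalities, which we do not consider.

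Much more is known for quadratic $H$, over far larger temperature ranges than ours. See Bauerschmidt and Bodineau [4], Eldan, Koehler and Zeitouni [7], Wang [10], Boban, Li and Oveis Gharan [5], and Guo, Spielman and Zhang [8], where further recent results are listed.

Our proof uses the integrated Bakry–Émery method [3], in the weighted form developed for jump processes by Boudou, Caputo, Dai Pra and Posta [6]. The papers [5, 10] apply the integrated method to quadratic Hamiltonians through two-spin estimates. The weight $r_{ij}$ below agrees with a two-spin multiplier in [5], up to a positive factor that does not depend on $\sigma_i,\sigma_j$.

### What is new

1. **A direct proof.** Sections 2 and 3 are the whole proof. They use no induction, continuity argument, cavity-field moment bound, local-to-global theorem or tensor norm estimate.
2. **A weaker deterministic hypothesis.** Proposition 2 applies to arbitrary $H$ and allows the Hessian to be large in one direction. It contains the spectral gap statement of [2], with explicit constants.
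3. **The dependence on $p$.** The hypothesis of Theorem 1 is weaker than that of [1]. Moreover, small $\beta$ does not imply that the Hessian has small operator norm, and the bound asserting this in the arXiv version of [1] fails for large $p$ (Section 4). The weaker hypothesis in Proposition 2 is what lets us prove the theorem as stated.

## 2. A deterministic criterion

Let $K(\sigma)$ be the symmetric matrix with entries
$$K_{ij}=\partial_i\partial_jH\quad(i\ne j),\qquad K_{ii}=0.$$
Write $|\cdot|$ for the Euclidean norm on $\mathbb R^N$, and define a larger norm by
$$|w|_*^2=|w|^2+\Big(\sum_iw_i\Big)^2.$$

**Proposition 2.** *Let $H:\Sigma_N\to\mathbb R$ and $0\le\delta\le\frac18$. Suppose that*
$$|K(\sigma)w|\le\delta\,|w|_*\qquad\text{for all }\sigma\in\Sigma_N,\ w\in\mathbb R^N.\tag{1}$$
*Then $a_H\le\dfrac{1+6\delta}{1-6\delta}$.*

*Proof.* Put $b_i=\partial_iH$. Let $L_if$ be $f$ minus its conditional expectation under $\mu$ given $(\sigma_k)_{k\ne i}$. Then $L_i$ is an orthogonal projection in $L^2(\mu)$. The conditional probabilities of $\sigma$ and $\sigma^i$ are $e^{b_i}/(2\cosh b_i)$ and $e^{-b_i}/(2\cosh b_i)$, where $b_i=b_i(\sigma)$. Hence
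$$L_if=\frac{e^{-b_i}}{\cosh b_i}\,\partial_if,\tag{2}$$
and the conditional variance of $f$ is $(\partial_if)^2/\cosh^2b_i$. With $L=\sum_iL_i$, this gives
$$D(f)=\sum_i\langle(L_if)^2\rangle=\langle f\,Lf\rangle .$$
The operator $L$ is self-adjoint and nonnegative, and its kernel consists of the constants. So $\lambda=1/a_H$ is its smallest positive eigenvalue. Fix $f$ with $Lf=\lambda f$ and $\langle f^2\rangle=1$, and let $v(\sigma)\in\mathbb R^N$ have coordinates $v_i=L_if(\sigma)$. Then $\langle|v|^2\rangle=\lambda$ and $\sum_iv_i=\lambda f$, so
$$\sum_{i\ne j}\langle v_iv_j\rangle=\lambda^2-\lambda,\qquad\langle|v|_*^2\rangle=\lambda^2+\lambda.\tag{3}$$

**Step 1: a weight that makes each cross term nonnegative.** For $i\ne j$ and each $\sigma$, set
$$r_{ij}=\rho(K_{ij}),\qquad\text{where}\quad\rho(s)=\frac{e^s\cosh b_i\,\cosh b_j}{\cosh(b_i-s)\cosh(b_j-s)} .$$
We claim that
$$\langle r_{ij}v_iv_j\rangle\ge0.\tag{4}$$
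Fix all spins other than $x=\sigma_i$ and $y=\sigma_j$, and write
$$H=h_0+h_1x+h_2y+h_3xy,\qquad f=f_0+f_1x+f_2y+f_3xy.$$
Then $K_{ij}=h_3xy$, $\ b_i-K_{ij}=h_1x$, $\ b_j-K_{ij}=h_2y$, and $H+K_{ij}-b_i-b_j=h_0$. By (2),
$$e^H\,r_{ij}v_iv_j=\frac{e^{h_0}}{\cosh h_1\cosh h_2}\,(f_1x+f_3xy)(f_2y+f_3xy).$$
The prefactor is positive and does not depend on $x,y$. The product of the two brackets sums to $4f_3^2\ge 0$ over $x,y\in\{-1,1\}$. Summing over the other spins proves (4).

**Step 2: Taylor expansion of the weight.** Applying (1) to the $i$-th coordinate vector gives
$$\sum_jK_{ij}^2\le2\delta^2,\qquad\text{and in particular }|K_{ij}|\le\tfrac15.\tag{5}$$
The function $\ell=\log\rho$ satisfies $\ell(0)=0$ and
$$\ell'(s)=1+\tanh(b_i-s)+\tanh(b_j-s).$$
Thus $|\ell'|\le3$ and $-2\le\ell''\le0$. For $|s|\le\frac15$ it follows that
$$|\rho''|=|(\ell')^2+\ell''|\,e^{\ell}\le9e^{3/5}<18.$$
With $\tau_i=\tanh b_i$, Taylor's theorem gives
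$$\big|r_{ij}-1-(1+\tau_i+\tau_j)K_{ij}\big|\le9K_{ij}^2.\tag{6}$$

**Step 3: summation.** At every $\sigma$ we have
$$\begin{aligned}\sum_{i\ne j}(r_{ij}-1)v_iv_j&\le\sum_i(1+2\tau_i)\,v_i\,(Kv)_i+9\sum_{i,j}K_{ij}^2v_i^2\\&\le3\delta\,|v|\,|v|_*+18\delta^2|v|^2\ \le\ 6\delta\,|v|_*^2 .\end{aligned}$$
The first line uses (6), the symmetry of $K$, and $|v_iv_j|\le\frac12(v_i^2+v_j^2)$. The second uses Cauchy–Schwarz, (1), (5) and $\delta\le\frac18$. Taking expectations and using (4) and (3),
$$0\le\sum_{i\ne j}\langle r_{ij}v_iv_j\rangle\le\lambda^2-\lambda+6\delta(\lambda^2+\lambda).$$
Dividing by $\lambda>0$ gives $\lambda\ge(1-6\delta)/(1+6\delta)$. $\square$

## 3. The Gaussian estimate

Now take $H=H_N$. The matrix $K$ does not depend on $\eta$.

**Lemma 3.** *With probability at least $1-e^{-2N}$, condition (1) holds with $\delta=8\gamma$.*

*Proof.* We may assume $\gamma>0$. Fix $\sigma$ and vectors $u,w$ with $|u|=|w|_*=1$. Then
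$$u\cdot K(\sigma)w=\sum_{p=2}^N\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\ \text{distinct}}g_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}\sum_{k\ne l}u_{i_k}w_{i_l}$$
is a centered Gaussian variable. Its variance is the sum of the squared coefficients, and this sum only grows if we allow repeated indices. So, with $I_1,\dots,I_p$ independent and uniform on $\{1,\dots,N\}$,
$$\operatorname{Var}\big(u\cdot K(\sigma)w\big)\le N\sum_{p=2}^N\beta_p^2\,\mathbb E\Big(\sum_{k=1}^pY_k\Big)^2,\qquad Y_k=u_{I_k}\sum_{l\le p,\ l\ne k}w_{I_l}.$$
By independence, and because $p\le N$,
$$\mathbb EY_k^2=\frac1N\bigg(\frac{p-1}N|w|^2+\frac{(p-1)(p-2)}{N^2}\Big(\sum_iw_i\Big)^2\bigg)\le\frac p{N^2}|w|_*^2=\frac p{N^2}.$$
By Cauchy–Schwarz, $\mathbb E(\sum_kY_k)^2\le p^3/N^2$. The variance is therefore at most $\gamma^2/N$, and the Gaussian tail bound gives
$$\mathbb P\big(u\cdot K(\sigma)w>4\gamma\big)\le e^{-8N}.$$

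The unit sphere of any norm on $\mathbb R^N$ has a $\frac14$-net, in that norm, with at most $9^N$ points. Indeed, a maximal $\frac14$-separated subset is such a net, and the open balls of radius $\frac18$ about its points are disjoint and lie in the ball of radius $\frac98$. Choose such nets $U$ for $|\cdot|$ and $W$ for $|\cdot|_*$. Outside an event of probability at most $2^N\,81^N\,e^{-8N}\le e^{-2N}$,
$$u\cdot K(\sigma)w\le4\gamma\qquad\text{for all }\sigma\in\Sigma_N,\ u\in U,\ w\in W.$$
Suppose this holds, and let $M$ be the maximum of $u\cdot K(\sigma)w$ over all $\sigma$ and all $|u|=|w|_*=1$. Replacing the maximizing $u$ and $w$ by their nearest net points gives $M\le4\gamma+\frac M4+\frac M4$. Hence $M\le8\gamma$, which is (1). $\square$

**Proof of Theorem 1.** On the event of Lemma 3, Proposition 2 applies for every $\eta$, with $\delta=8\gamma\le\frac18$. Since $\gamma\le\frac1{100}$,
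$$a_{H_N}\le\frac{1+48\gamma}{1-48\gamma}=1+\frac{96\gamma}{1-48\gamma}\le1+200\gamma.\qquad\square$$

## 4. Why the operator norm is not enough

This section is not used in the proof. It explains the choice of the norm $|\cdot|_*$.

**Proposition 4.** *There is a universal $c_0>0$ with the following property. In the pure $p$-spin model, with $p\ge2$ and $\beta_p>0$ fixed,*
$$\mathbb P\Big(\max_\sigma\|K(\sigma)\|_{\rm op}\ge c_0\,p(p-1)\beta_p\Big)\to1\qquad\text{as }N\to\infty .$$

*Proof.* We may take $\eta=0$. Every monomial of $H_N$ has degree $p$, so $\sum_{i,j}K_{ij}=p(p-1)H_N$. Testing $K$ on the all-ones vector gives
$$\|K(\sigma)\|_{\rm op}\ge p(p-1)H_N(\sigma)/N.$$
It remains to prove the standard fact that $\max_\sigma H_N\ge c_0\beta_pN$ with probability tending to one.

Write $R=\sigma\cdot\sigma'/N$. Let $T\subset\Sigma_N$ be a maximal set in which all distinct pairs satisfy $|R|\le\frac12$. By Hoeffding's inequality, a given point has $|R|>\frac12$ with at most a fraction $2e^{-N/8}$ of the cube. Maximality therefore gives $|T|\ge\frac12e^{N/8}$.

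At most a fraction $p^2/N$ of all $p$-tuples have a repeated index, so
$$\big|\mathbb E\,H_N(\sigma)H_N(\sigma')-\beta_p^2NR^p\big|\le\beta_p^2p^2 .$$
For $N\ge8p^2$, distinct points of $T$ thus satisfy $\mathbb E(H_N(\sigma)-H_N(\sigma'))^2\ge\beta_p^2N$.

Sudakov's inequality [9, Section 7.4] states that a centered Gaussian family indexed by $T$, with pairwise $L^2$ distances at least $d$, has expected maximum at least $c\,d\sqrt{\log|T|}$, where $c>0$ is universal. Hence $\mathbb E\max_\sigma H_N\ge2c_0\beta_pN$ for large $N$, with $c_0>0$ universal.

Finally, $\max_\sigma H_N$ is a $\beta_p\sqrt N$-Lipschitz function of the couplings. By the Gaussian Poincaré inequality its variance is at most $\beta_p^2N$, and Chebyshev's inequality finishes the proof. $\square$

Fix any $\beta>0$ and take the pure model with $\beta_p=\beta/\sqrt{p^3\log p}$. The lower bound in Proposition 4 is then of order $\beta\sqrt{p/\log p}$, which is unbounded in $p$.

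The matrix $(\partial_iB_j)=(\sigma_jK_{ij})$ used in [1] and the Hessian $(\sigma_i\sigma_jK_{ij})$ used in [2] both have the same operator norm as $K$. So the bound $5\beta$ on this norm, asserted in Lemma 6.1 of the August 2022 arXiv version of [1], fails for large $p$. Its proof applies an estimate for tensors with independent entries to a partially symmetrized tensor. The problem concerns only the growth of the weights in $p$, and I have not checked whether the journal version differs. For the same reason, the hypothesis of the deterministic theorem of [2] does not follow from smallness of $\beta$ alone. Theorem 1 shows that the main theorem of [1] is nevertheless true as stated.

The large direction in Proposition 4 is the all-ones vector. It does no harm in Step 3, because there $K$ is applied to $v$ itself, and $\sum_iv_i=Lf$ is controlled by (3). This depends on the normalization of $r_{ij}$, which produces the first-order term $(1+\tau_i+\tau_j)K_{ij}$. The normalization in [5] produces $(1+\tau_i)(1+\tau_j)K_{ij}$. With that choice, $K$ would act on the vector $((1+\tau_i)v_i)_i$, whose coordinate sum is not $Lf$.
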